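\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Clos}{Clos}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\val}{val}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\Li}{\mathcal{C}_1(T)}
\newcommand{\RotR}{\Rot_{\IR}}
\newcommand{\cov}[1]{\xrightarrow{\,#1\,}}
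\newcommand{\modi}{\textup{(mod~1)}}
\newcommand{\eps}{\varepsilon}

\title{The whole rotation set of a graph map of degree~1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the rotation set of a continuous degree one map of any
finite graph is a finite union of compact intervals. In particular it
is closed, as conjectured by Ruette. It contains all upper and lower
rotation numbers, each of its elements is realised by an orbit with
bounded deviation, and each of its rational elements by a periodic
orbit.

For every lifted graph, and so for every graph with a single loop, we
determine exactly which sets occur: they are the nonempty finite unions
of compact intervals in which every component, with at most one
exception, contains a rational whose denominator does not exceed an
explicit constant of the graph. Closedness fails when a dendrite is
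attached to the loop.
\end{abstract}

\section*{Introduction}

The rotation set of a continuous circle map of degree one is a compact
interval \cite{Ito}. Each of its rational points comes from a periodic
orbit, and by a theorem of Misiurewicz \cite{Mis} the interval almost
determines the set of periods. An account of this theory is given in
\cite[Chapter~3]{ALM}.

Alsed\`a and Ruette \cite{AR} carried the theory over to \emph{lifted
spaces}, which consist of the real line with compact branches attached
periodically. When the branches are finite graphs one speaks of a
\emph{lifted graph}; the main example is the universal covering of a
graph with one loop. A map $F$ of degree one now has two rotation sets:
$\Rot(F)$, which takes all points into account, and $\RotR(F)$, which
only uses the points of the line. The main theorem of \cite{AR}
(Theorem~3.1 there) says that $\RotR(F)$ is a nonempty compact interval,
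that it contains the upper and lower rotation numbers of the points of
the line, and that the rationals in its interior come from periodic
orbits. For lifted graphs, so do its rational endpoints
\cite[Theorem~5.18]{AR}.

The whole set $\Rot(F)$ can be larger, and disconnected. The question
of its closedness was left open in \cite{AR}, and Ruette
\cite{Rsigma,Rsun} conjectured a positive answer for all lifted graphs.
To our knowledge, the best results so far are her following two
theorems.
\begin{itemize}
\item For the graph $\sigma$ (a circle with one segment attached),
$\Rot(F)$ is a finite union of compact intervals and all its rational
points come from periodic orbits \cite{Rsigma}.
\item For sun graphs (a circle with several disjoint segments attached),
$\Rot(F)$ is a finite union of compact intervals and all but finitely
many of its rational points come from periodic orbits \cite{Rsun}.
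\end{itemize}
These theorems also apply to maps of other lifted graphs, provided the
part of the graph not reached by the iterates of the line consists,
modulo~1, of one segment or of disjoint segments respectively.

We prove the conjecture, and show that the rotation set can be described
completely. Let $F$ be a map of degree one of a lifted graph~$T$.
\begin{itemize}
\item $\Rot(F)$ is a finite union of compact intervals, and it equals
the set of upper rotation numbers and the set of lower rotation numbers
(Theorem~\ref{theo:closed} and Corollary~\ref{cor:upper}).
\item Every $\alpha\in\Rot(F)$ is realised by a point whose displacement
after $n$ steps is $n\alpha+O(1)$. Every rational $\alpha\in\Rot(F)$,
without exception, is realised by a periodic point
(Theorem~\ref{theo:realisation}).
\item The sets $\Rot(F)$ that occur on $T$ are exactly the nonempty
finite unions of compact intervals in which all components but at most
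one contain a rational of denominator at most $\kappa(T)$
(Theorem~\ref{theo:class}). For a graph with one loop, $\kappa(T)$ is
the number of endpoints of the graph.
\end{itemize}
The first two statements need no retraction onto a line, and we prove
them for every infinite cyclic covering of every finite graph. The first
one even holds for $\IZ^d$-coverings, with convex sets in place of
intervals. On the other hand, for general lifted spaces the question of
\cite{AR} has a negative answer (Example~\ref{ex:dendrite}).

The proof of closedness uses no coding of the orbits. Given infinitely
many orbits with different rotation numbers, we take a Hausdorff limit
of their $\omega$-limit sets. An interval around a point of this limit
contains points that travel at different speeds, so its images become
long. This forces a single interval to cover translates of itself at
the speeds of infinitely many of the given orbits.

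Several ideas come from earlier work. Chains of coverings go back to
\cite{BGMY}, and we concatenate them as in \cite{Ito,AR}. The picture of
a rotation set built from convex pieces appears in the work of Blokh
\cite{Blo} and Ziemian \cite{Zie}. Hausdorff limits of $\omega$-limit
sets were studied in \cite{BBHS} for the interval and in \cite{MS} for
graphs, although we do not use those results. Theorem~\ref{theo:dev} is
a one-dimensional counterpart of the bounded deviation theorem for torus
homeomorphisms (see \cite{LT}), and its use in
Theorem~\ref{theo:realisation} is a form of the subordination principle
of ergodic optimisation \cite{Mor}. Finally, arcs issuing from an
invariant connected set, which we use in Section~\ref{sec:lifted}, are
the basic tool of \cite{Rsigma,Rsun}.

Section~\ref{sec:def} fixes the setting, and Section~\ref{sec:cov}
collects what we need about coverings. In Section~\ref{sec:rot} we prove
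that the rotation set is closed and bound the deviations of an arbitrary
orbit. Section~\ref{sec:per} deals with periodic points.
Section~\ref{sec:lifted} contains the classification for lifted graphs,
and Section~\ref{sec:ex} gives examples which mark the limits of the
results.

\section{Definitions and first properties}\label{sec:def}

\subsection{$\IZ^d$-graphs and lifted graphs}

A \emph{finite graph} is a compact connected one-dimensional simplicial
complex. An \emph{arc} is a set homeomorphic to $[0,1]$, and a
\emph{loop} is a set homeomorphic to the circle.

\begin{defi}
Let $d\ge1$. A \emph{$\IZ^d$-graph} is a connected regular covering
space $\pi\colon T\to G$ of a finite graph $G$ with deck group $\IZ^d$.
The action of $p\in\IZ^d$ is written $x\mapsto x+p$.

A \emph{lifted graph} is a $\IZ$-graph $T$ containing a copy of $\IR$,
on which $\IZ$ acts by the usual translations, such that the closure of
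every component of $T\setminus\IR$ is a finite graph with exactly one
point in $\IR$.
\end{defi}

The lifted graphs form the class $\mathbf{T}^{\circ}$ of \cite{AR}. The
reader interested only in them may take $d=1$ throughout.

We lift the vertices and edges of $G$ to $T$, give all edges length $1$,
and use the path distances on $G$ and $T$. An \emph{interval} of $T$ is
an arc containing no vertex. A connected set meets an open edge in at
most two connected pieces. Hence the number of boundary points of a
connected subset of $G$ is bounded by a constant $c(G)$, and a bounded
connected subset of $T$ has finite boundary.

We fix a continuous map $r\colon T\to\IR^d$ with $r(x+p)=r(x)+p$. One is
obtained by choosing the values at the vertices and interpolating. Two
such maps differ by a bounded function, so the choice plays no role. For
a lifted graph we take the retraction onto $\IR$ which is constant on
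each component of $T\setminus\IR$. Since $G$ is compact, a family of
subsets of $T$ has bounded diameters if and only if the family of their
images by $r$ has.

\subsection{Maps of degree 1 and rotation sets}

Let $\Li$ be the set of continuous maps $F\colon T\to T$ of
\emph{degree one}, which means that $F(x+p)=F(x)+p$ for all $x\in T$ and
$p\in\IZ^d$. Such a map induces a map of $G$, always denoted by $f$. The
\emph{displacement}
\[
 D_n(x):=r(F^n(x))-r(x)
\]
depends only on $\pi(x)$, and we also regard $D_n$ as a continuous
function on $G$. Let $L$ bound both $|D_1(x)|$ and $\dist(x,F(x))$. Then
$|D_n|\le nL$ and
\begin{gather}
 D_{m+n}(x)=D_m(x)+D_n(F^m(x)),\qquad
 |D_n(F^m(x))-D_n(x)|\le 2mL,\label{eq:cocycle}\\
 |\diam F(X)-\diam X|\le 2L\quad\text{for every bounded }X\subset T.
 \label{eq:diam}
\end{gather}

\begin{defi}
The \emph{rotation vector} of $x$ (\emph{rotation number} if $d=1$) is
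$\rho_F(x):=\lim D_n(x)/n$, when this limit exists. The \emph{rotation
set} $\Rot(F)$ consists of all rotation vectors of points of $T$. If
$d=1$, the sets $\Rot^+(F)$ and $\Rot^-(F)$ are defined in the same way
with $\limsup$ and $\liminf$. If $T$ is a lifted graph, $\RotR(F)$ is
the set of rotation numbers of points of $\IR$.
\end{defi}

We call $x$ \emph{periodic} \modi\ of period $n$ if $\pi(x)$ is
$f$-periodic of least period $n$. In that case $D_m(x)-m\rho_F(x)$ is
$n$-periodic in $m$. The set of periods of the periodic \modi\ points
with rotation vector $\alpha$ is $\Per(\alpha,F)$. We write
$\omega(x)\subset G$ for the $\omega$-limit set of $\pi(x)$ under $f$.
Recall that $f(\omega(x))=\omega(x)$ and that the orbit of $\pi(x)$
eventually stays in any given neighbourhood of $\omega(x)$.

The following lemma controls the displacement near a finite set.

\begin{lemm}\label{lem:finite}
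Let $F\in\Li$ and let $E\subset G$ be finite. There exist an open set
$U\supset E$, a finite set $\CA\subset\IR^d$ and a constant $C$ with the
following properties. Let $0\le k\le\infty$ and suppose that
$f^n(y)\in U$ for all integers $0\le n\le k$.
\begin{enumerate}[(a)]
\item There is $\alpha\in\CA$ such that $|D_n(y)-n\alpha|\le C$ for all
these $n$.
\item If $E$ contains no periodic orbit, then $k<\Card E$.
\end{enumerate}
\end{lemm}

\begin{proof}
Choose $\delta>0$ such that distinct points of $\pi^{-1}(E\cup f(E))$
are more than $2\delta$ apart. Choose $\eps\in(0,\delta)$ such that
$\dist(x,z)<\eps$ implies $\dist(F(x),F(z))<\delta$, and let $U$ be the
open $\eps$-neighbourhood of $E$. Let $\pi(x)=y$ and, for $n\le k$, let
$z_n\in\pi^{-1}(E)$ satisfy $\dist(F^n(x),z_n)<\eps$. For $n<k$ we have
$\dist(F(z_n),z_{n+1})<2\delta$, so $z_{n+1}=F(z_n)$. Therefore
$D_n(y)-D_n(z_0)$ is uniformly bounded for $n\le k$.

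If $k\ge\Card E$, then $\pi(z_0)$ falls on a periodic orbit contained in
$E$. This gives (b). It also gives (a), with $\alpha$ the rotation vector
of that orbit, since $\pi(z_0)$ has finitely many possible values. If
$k<\Card E$, then (a) holds with $\alpha=0$.
\end{proof}

\section{Covering and the rotation set of an arc}\label{sec:cov}

In this section we attach to each arc a compact convex subset of
$\Rot(F)$, and we give a way to recognise its elements. We fix a
$\IZ^d$-graph $T$ and $F\in\Li$.

\begin{defi}
Let $I,J\subset T$ be arcs, $n\ge1$ and $p\in\IZ^d$. We write
$I\cov{n,p}J$ if $F^n(I')=J+p$ for some subarc $I'$ of $I$. We say that
$I$ \emph{covers} $J$ if this holds for some $n$ and $p$. We set
\[
 \CS(J):=\{(n,p)\colon J\cov{n,p}J\},\qquad
 R(J):=\Clos\{p/n\colon (n,p)\in\CS(J)\}.
\]
\end{defi}

If a continuous map sends an arc onto an arc, every subarc of the image
is the image of a subarc. This has the following standard consequences
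(see \cite[Section~1.2]{ALM}). Consider a finite or infinite chain
\[
 I_0\cov{n_1,p_1}I_1\cov{n_2,p_2}I_2\cov{n_3,p_3}\cdots
\]
and put $N_i=n_1+\dots+n_i$ and $P_i=p_1+\dots+p_i$. There are nested
subarcs $I'_1\supset I'_2\supset\cdots$ of $I_0$ with
$F^{N_i}(I'_i)=I_i+P_i$. In particular $I_0\cov{N_i,P_i}I_i$, so
covering is transitive and $\CS(J)$ is closed under addition. A point
$x$ of $\bigcap I_i'$ \emph{follows} the chain, in the sense that
$F^{N_i}(x)\in I_i+P_i$ for all $i$. If the chain ends with $I_k=I_0$,
the intermediate value theorem gives such a point with
$F^{N_k}(x)=x+P_k$.

The next proposition is obtained by the method of
\cite[Theorem~3.1]{AR}.

\begin{prop}\label{prop:RJ}
For every arc $J$, the set $R(J)$ is a compact convex subset of
$\Rot(F)$, possibly empty.
\end{prop}

\begin{proof}
If $(n,p)\in\CS(J)$ then $|p|\le nL+\diam r(J)$, so $R(J)$ is compact.
If also $(n',p')\in\CS(J)$, the vectors $(ap+bp')/(an+bn')$ with
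$a,b\in\IN$ lie in $R(J)$ and are dense in the segment from $p/n$ to
$p'/n'$. Hence $R(J)$ is convex.

Let $\alpha\in R(J)$ and take $(n_k,p_k)\in\CS(J)$ with
$p_k/n_k\to\alpha$. Form a sequence $(m_j,q_j)_{j\ge1}$ by repeating
$(n_k,p_k)$ exactly $kn_{k+1}$ times, successively for $k=1,2,\dots$,
and put $t_j=m_1+\dots+m_j$. Then $q_j/m_j\to\alpha$ and
$m_{j+1}/t_j\to0$. Let $x$ follow the corresponding chain. The
difference $D_{t_j}(x)-(q_1+\dots+q_j)$ is bounded, so
$D_{t_j}(x)/t_j\to\alpha$. For $t_j\le n<t_{j+1}$ we have
$|D_n(x)-D_{t_j}(x)|\le Lm_{j+1}$. Thus $\rho_F(x)=\alpha$.
\end{proof}

Most of our coverings will come from the following configuration.

\begin{defi}
A \emph{fence} is a pair $\{J_-,J_+\}$ of disjoint intervals in the same
edge of $T$. Its \emph{gap} is the open segment of this edge between
$J_-$ and $J_+$. Its \emph{hull} is the union of $J_-$, $J_+$ and the
gap.
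\end{defi}

\begin{lemm}\label{lem:fence}
Let $I$ be an arc and $\{J_-,J_+\}$ a fence. If $n\ge1$ and $F^n(I)-p$
meets the gap but is not contained in the hull, then $I\cov{n,p}J_-$ or
$I\cov{n,p}J_+$.
\end{lemm}

\begin{proof}
Start at a point of $I$ that $F^n-p$ sends into the gap, move towards a
point that it sends outside the hull, and stop when the image first
reaches an endpoint of the hull. The image of this subarc is a
subinterval of the hull which contains $J_-$ or $J_+$.
\end{proof}

Let $\CJ$ be a finite family of arcs, each of which covers a member of
$\CJ$. We call $J\in\CJ$ \emph{terminal} if every member of $\CJ$
covered by $J$ covers $J$.

\begin{lemm}\label{lem:terminal}
Let $\CJ$ be as above.
\begin{enumerate}[(a)]
\item Every member covers a terminal member. A terminal member covers
itself, and all the members that it covers are terminal.
\item If $J$ is terminal and $J\cov{n_k,p_k}J_k$ with $J_k\in\CJ$,
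$n_k\to\infty$ and $p_k/n_k\to\alpha$, then $\alpha\in R(J)$.
\end{enumerate}
\end{lemm}

\begin{proof}
The covering relation makes $\CJ$ a finite oriented graph in which every
vertex has a successor. The terminal members are the vertices of the
strongly connected components that no arrow leaves. Together with
transitivity, this gives (a). For (b), fix one covering from $J'$ to $J$
for each member $J'$ covered by $J$. Composing, we get elements of
$\CS(J)$ at bounded distance from $(n_k,p_k)$.
\end{proof}

\section{The structure of the rotation set}\label{sec:rot}

This section has two parts. In the first one we show that finitely many
sets $R(J)$ account for the rotation set. In the second one we treat all
orbits, including those without a rotation vector.

\subsection{Compactness and finiteness of the number of components}

\begin{theo}\label{theo:closed}
Let $T$ be a $\IZ^d$-graph and $F\in\Li$. Then $\Rot(F)$ is the union of
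a finite set and of finitely many sets $R(J)$. In particular it is a
finite union of compact convex sets and, if $d=1$, a finite union of
compact intervals.
\end{theo}

\begin{proof}
Enumerate as $I_1,I_2,\dots$ the intervals of $T$ whose endpoints have
rational coordinates in their edge. By Proposition~\ref{prop:RJ} it is
enough to show that $\Rot(F)\setminus(R(I_1)\cup\dots\cup R(I_k))$ is
finite for some $k$. Suppose not. Then there are points $x_k\in T$ with
pairwise distinct rotation vectors $\alpha_k$ such that
\begin{equation}\label{eq:avoid}
 \alpha_k\notin R(I_1)\cup\dots\cup R(I_k).
\end{equation}
These properties pass to subsequences, so we may assume that
$\omega(x_k)$ converges in the Hausdorff metric to a compact set
$\Omega\subset G$.

The set $\Omega$ is infinite. Otherwise apply Lemma~\ref{lem:finite} to
$E=\Omega$. For large $k$ the orbit of $\pi(x_k)$ eventually stays in
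$U$, so $\alpha_k$ belongs to the finite set $\CA$, which is impossible.

Hence some open edge of $T$ contains three points of $\pi^{-1}(\Omega)$.
Choose a fence $\{J_-,J_+\}$, made of intervals of our list, such that
the middle point is in the gap and the other two are in $\Int J_-$ and
$\Int J_+$. There is $k_0$ such that, for all $k\ge k_0$, the orbit of
$\pi(x_k)$ visits infinitely often the projections of $J_-$, of $J_+$
and of the gap.

Let $J\in\{J_-,J_+\}$. For each $k\ge k_0$ pick $y_k\in J$ whose
projection lies on the orbit of $\pi(x_k)$. Since $y_{k_0}$ and
$y_{k_0+1}$ have different rotation vectors,
\[
 \diam F^n(J)\longrightarrow\infty.
\]
Fix $k\ge k_0$. For infinitely many $n$ there is $p_n\in\IZ^d$ such that
$F^n(y_k)-p_n$ is in the gap, and $p_n/n\to\alpha_k$ along these $n$. By
Lemma~\ref{lem:fence}, when such an $n$ is large we have
$J\cov{n,p_n}J_-$ or $J\cov{n,p_n}J_+$.

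Thus Lemma~\ref{lem:terminal} applies to $\{J_-,J_+\}$, and a terminal
member $J$ satisfies $\alpha_k\in R(J)$ for all $k\ge k_0$. As $J$ is in
our list, this contradicts \eqref{eq:avoid}.
\end{proof}

\subsection{Deviations of an arbitrary orbit}

The next theorem says that all segments of a given orbit obey one convex
piece of the rotation set, up to a bounded error.

\begin{theo}\label{theo:dev}
Let $T$ be a $\IZ^d$-graph, $F\in\Li$ and $x\in T$. There exist a
constant $C$ and a nonempty set $R\subset\Rot(F)$, which is either a
single point or of the form $R(J)$, such that
\[
 \dist\bigl(D_n(F^m(x)),\,nR\bigr)\le C\qquad\text{for all }m,n\ge0.
\]
\end{theo}

Taking $m=0$ and dividing by $n$, we obtain:

\begin{coro}\label{cor:upper}
For every $x\in T$, all accumulation points of $D_n(x)/n$ belong to
$\Rot(F)$. In particular $\Rot(F)\ne\emptyset$ and, if $d=1$, then
$\Rot(F)=\Rot^+(F)=\Rot^-(F)$.
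\end{coro}

If $D_n(x)-n\alpha$ is bounded for some $\alpha$, then
Theorem~\ref{theo:dev} holds with $R=\{\alpha\}$ by \eqref{eq:cocycle}.
So until the end of this subsection we assume that
\begin{equation}\label{eq:unbounded}
 \sup_n|D_n(x)-n\alpha|=\infty\qquad\text{for every }\alpha\in\IR^d.
\end{equation}
Put $x_m=f^m(\pi(x))$ and $\Lambda=\omega(x)$. By
Lemma~\ref{lem:finite}(a), $\Lambda$ is infinite. A
\emph{$\Lambda$-interval} is an interval $J\subset T$ such that
$\pi(\Int J)$ meets $\Lambda$. For such an interval we set
\[
 O_N(J):=\bigcup_{j=0}^N f^j(\pi(J)),\qquad
 E(J):=\Lambda\setminus\bigcup_{N\ge0}\Int O_N(J).
\]
Given a finite set $P\subset G$, a fence is \emph{$P$-admissible} if its
two members are $\Lambda$-intervals and the projection of its hull
misses $P$. Let $E_P$ be the set of points of $\Lambda$ that lie in the
projection of the gap of no $P$-admissible fence.

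The proof of the theorem rests on two lemmas.

\begin{lemm}\label{lem:exceptional}
The sets $E_P$ and $E(J)$ are finite.
\end{lemm}

\begin{proof}
The vertices and the points of $P$ cut $G$ into finitely many open
segments. A point of such a segment which has points of $\Lambda$ on
both sides in the segment is not in $E_P$. So each segment contains at
most two points of $E_P$.

The sequence $(x_m)$ visits $\pi(J)$ twice, so $f^s(\pi(J))$ meets
$\pi(J)$ for some $s\ge1$. Then $f^{j+s}(\pi(J))$ meets $f^j(\pi(J))$
for all $j$. Hence $O_N(J)$ has at most $s$ components and at most
$s\,c(G)$ boundary points. Take $t$ distinct points of $E(J)$, with
pairwise disjoint connected open neighbourhoods. The increasing union of
the sets $O_N(J)$ contains $x_m$ for all large $m$. So for large $N$ the
set $O_N(J)$ meets all these neighbourhoods, and it contains none of
them. It therefore has a boundary point in each, and $t\le s\,c(G)$.
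\end{proof}

The second lemma replaces the growth of diameters used in
Theorem~\ref{theo:closed}.

\begin{lemm}\label{lem:spread}
There is a finite set $P\subset G$ with the following property. If $J$
is a $\Lambda$-interval and $K$ is an interval with
$\pi(K)\cap P=\emptyset$, then $f^n(\pi(J))\not\subset\pi(K)$ for all
large $n$.
\end{lemm}

\begin{proof}
\textbf{Case 1.} \emph{$\Lambda$ contains a periodic orbit.}

Let $P$ be this orbit, and let $J,K$ be as in the statement. Let $V$ be
the open $\eps$-neighbourhood of $P$, where $\eps>0$ is chosen so that
$\Clos V$ misses $\pi(K)$ and does not contain $\Lambda$, and no point
of $E(J)$ is at distance exactly $\eps$ from $P$. The sequence $(x_m)$
is infinitely often outside $V$. As it accumulates on $P$, it also makes
arbitrarily long stays in $V$. Thus there are $m_k\to\infty$ with
$x_{m_k}\notin V$ and $x_{m_k+1},\dots,x_{m_k+k}\in V$. An accumulation
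point $w$ of $(x_{m_k})$ satisfies $w\in\Lambda\setminus V$ and
$f^n(w)\in\Clos V$ for all $n\ge1$.

If $w$ is periodic, then $\dist(w,P)=\eps$ and so $w\notin E(J)$. If it
is not, a backward orbit of $w$ in $\Lambda$ consists of distinct
points, and one of them is outside $E(J)$. In both cases
$w\in f^j(\pi(J))$ for some $j$. Then $f^n(\pi(J))$ meets $\Clos V$ for
all $n>j$, so it is not contained in $\pi(K)$.

\smallskip\noindent
\textbf{Case 2.} \emph{$\Lambda$ contains no periodic orbit.}

We take $P=\emptyset$. It suffices to show that
$\diam F^n(J)\to\infty$ for every $\Lambda$-interval $J$, because a
connected subset of $K+\IZ^d$ has diameter less than $1$.

We first show that these diameters are unbounded. Suppose that they are
bounded for some $J$. Then $D_n(y)-D_n(y')$ is bounded uniformly in $n$
and $y,y'\in J$. Let $U$ be given by Lemma~\ref{lem:finite} for $E(J)$,
and let $e=\Card E(J)$. By compactness,
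$\Lambda\subset U\cup\Int O_N(J)$ for some $N$, and this open set
contains $x_m$ for all large $m$. By Lemma~\ref{lem:finite}(b), one of
any $e+1$ consecutive points $x_m$ is outside $U$. Hence
$x_m\in O_{N+e}(J)$ for all large $m$. By \eqref{eq:cocycle} it follows
that
\[
 D_{m+n}(x)-D_m(x)-D_n(x)=D_n(x_m)-D_n(x_0)
\]
is bounded uniformly in $m$ and $n$. A sequence which is additive up to
a bounded error is at bounded distance from a linear one. This
contradicts \eqref{eq:unbounded}.

Now let $U$ be given by Lemma~\ref{lem:finite} for $E_\emptyset$. Cover
the compact set $\Lambda\setminus U$ by the projected gaps of finitely
many $\emptyset$-admissible fences, and let $\CJ$ be the family of their
members. By Lemma~\ref{lem:finite}(b), $(x_m)$ returns to these
projected gaps with bounded return times. Let $J$ be a
$\Lambda$-interval; it contains a lift of some $x_m$. If $J$ covered no
member of $\CJ$, Lemma~\ref{lem:fence} would give $\diam F^n(J)<1$ at
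all the corresponding return times, and by \eqref{eq:diam} the diameters
would be bounded. So every $\Lambda$-interval covers a member of $\CJ$.

By Lemma~\ref{lem:terminal}(a), $J$ then covers a $\Lambda$-interval
$J'$ such that $J'\cov{s,p}J'$ for some $s$ and $p$. The sequence
$\delta_n=\diam F^n(J')$ is unbounded and satisfies
$\delta_{n+s}\ge\delta_n$ and $|\delta_{n+1}-\delta_n|\le2L$. It
therefore tends to infinity, and so does $\diam F^n(J)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:dev}]
Let $P$ be given by Lemma~\ref{lem:spread}. Since $E_P$ is finite, there
is a $P$-admissible fence $\{J_-,J_+\}$ whose projected gap meets
$\Lambda$. Every $\Lambda$-interval contains a lift of some $x_m$, so
infinitely many of its images meet translates of this gap. By
Lemmas~\ref{lem:spread} and~\ref{lem:fence}, every $\Lambda$-interval
covers $J_-$ or $J_+$. Let $J$ be a terminal member of $\{J_-,J_+\}$ and
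put $R=R(J)$, which is nonempty. Then
\begin{equation}\label{eq:back}
 \text{every $\Lambda$-interval covered by $J$ covers $J$.}
\end{equation}
Indeed, such an interval covers some $J'\in\{J_-,J_+\}$. Then $J$ covers
$J'$, and so $J'$ covers $J$.

Let $U$ be given by Lemma~\ref{lem:finite} for $E(J)\cup E_P$. The
compact set $\Lambda\setminus U$ lies in $\Int O_N(J)$ for some $N$, and
also in the union of the projected gaps of finitely many $P$-admissible
fences. Hence there is $m_0$ such that, if $m\ge m_0$ and $x_m\notin U$,
then $x_m$ lies both in $O_N(J)$ and in one of these projected gaps.
Call such times $m$ \emph{good}. There are infinitely many of them, by
\eqref{eq:unbounded} and Lemma~\ref{lem:finite}(a). Below, all bounds
are independent of the times involved.

\emph{Segments joining two good times.} Let $m$ and $m+n$ be good. There
are $y\in J$ and $j\le N$ with $\pi(F^j(y))=x_m$, and there is
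$p\in\IZ^d$ such that $F^{j+n}(y)-p$ lies in the gap of one of our
finitely many fences. The difference $p-D_n(x_m)$ is bounded. By
Lemmas~\ref{lem:spread} and~\ref{lem:fence} there is $n_0$ such that, if
$n\ge n_0$, then $J\cov{j+n,\,p}I$ for a member $I$ of this fence. By
\eqref{eq:back} we can compose with a covering from $I$ to $J$, chosen
once for each $I$. So $(n,D_n(x_m))$ is at bounded distance from some
$(n',p')\in\CS(J)$. Since $p'\in n'R$ and $R$ is bounded, we get
\begin{equation}\label{eq:good}
 \dist(D_n(x_m),nR)\le C_1 .
\end{equation}
Increasing $C_1$ takes care of $n<n_0$.

\emph{Segments between consecutive good times.} Let $m<m+k$ be
consecutive good times. The points $x_{m+1},\dots,x_{m+k-1}$ are in $U$.
By Lemma~\ref{lem:finite}(a) there is $\alpha$ such that
$|D_i(x_m)-i\alpha|\le C_2$ for $0\le i\le k$. By \eqref{eq:good},
$k\dist(\alpha,R)\le C_1+C_2$. So for $0\le i\le i+n\le k$,
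\[
 \dist(D_n(x_{m+i}),nR)\le 2C_2+n\dist(\alpha,R)\le C_1+3C_2 .
\]

Any segment of the orbit after the first good time is a concatenation of
at most three segments of these two kinds. Since $R$ is convex,
$aR+bR=(a+b)R$ for $a,b\ge0$, and the estimates add up. The part of the
orbit before the first good time only changes the constant.
\end{proof}

\section{Rotation numbers and periodic points}\label{sec:per}

From now on $d=1$. We first realise every element of the rotation set by
an orbit with bounded deviation, and then we look at the periods.

\subsection{Bounded deviation and rational rotation numbers}

\begin{theo}\label{theo:realisation}
Let $T$ be a $\IZ$-graph, $F\in\Li$ and $\alpha\in\Rot(F)$. There is
$y\in T$ such that $\sup_n|D_n(y)-n\alpha|<\infty$. If $\alpha$ is
rational, then $y$ can be chosen periodic \modi.
\end{theo}

The second statement will follow from the next proposition. Note that it
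uses the translations in an essential way: it is false for maps of a
finite graph, as an irrational rotation shows.

\begin{prop}\label{prop:bounded}
Let $T$ be a $\IZ$-graph and $H\in\Li$. If $H$ has a bounded orbit, then
$H^n(z)=z$ for some $z\in T$ and $n\ge1$.
\end{prop}

\begin{proof}
Suppose that $H$ has no periodic point in $T$. The closure of the
bounded orbit contains a compact minimal set $M$, which must be
infinite. Choose a fence $\{J_-,J_+\}$ such that $M$ meets $\Int J_-$,
$\Int J_+$ and the gap. We use coverings for the map $H$. If each of
$J_-,J_+$ covered one of $J_-,J_+$ with $p=0$, we would get a closed
chain with total translation $0$, and so a periodic point. Hence one of
them, say $J$, has no such covering. By minimality, a point of $M\cap J$
visits the gap with bounded return times. At these times $H^n(J)$ lies
in the hull, by Lemma~\ref{lem:fence}. So $\bigcup_nH^n(J)$ is bounded.
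By minimality again, $H^s(J)$ meets $J$ for some $s\ge1$. Then
\[
 Y:=\Clos\Bigl(\bigcup_{n\ge0}H^{ns}(J)\Bigr)
\]
is compact and connected. Replacing $H$ by $H^s$, we have
$H(Y)\subset Y$.

Let $W=\bigcup_{n\ge0}H^{-n}(Y)$. The set $\partial Y$ is finite and
there are no periodic points, so every orbit in $Y$ enters $\Int Y$.
Hence $W=\bigcup_{n\ge0}H^{-n}(\Int Y)$ is open. Let $B$ be the
component of $W$ containing $Y$. It is open, $H(B)\subset B$, and
$\partial B\cap W=\emptyset$. A point of $\partial B$ is mapped into
$\Clos B$ and outside $W$, so $H(\partial B)\subset\partial B$.

Choose $k\ge1$ such that the sets $Y+kp$, $p\in\IZ$, are pairwise
disjoint. They are invariant, so the sets $W+kp$ are pairwise disjoint
too. Thus no two points of $B$ differ by a nonzero multiple of $k$, and
$B$ contains finitely many vertices. Being connected, $B$ is bounded. As
$T$ is connected and unbounded, $\partial B$ is finite and nonempty. It
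therefore contains a periodic point, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:realisation}]
Take $x$ with $\rho_F(x)=\alpha$, and let $R=[a,b]$ and $C$ be given by
Theorem~\ref{theo:dev}. Then $\alpha\in[a,b]$.

Suppose that $a<\alpha<b$. Then $R=R(J)$ for some $J$, and there are
$(n_\pm,p_\pm)\in\CS(J)$ with $p_-/n_-<\alpha<p_+/n_+$. Build an
infinite chain from these two coverings: use $(n_+,p_+)$ when the sum of
the numbers $p-n\alpha$ over the coverings already used is at most $0$,
and use $(n_-,p_-)$ otherwise. These sums stay bounded, so any point $y$
following the chain is suitable.

Suppose that $\alpha=b$; the case $\alpha=a$ is symmetric. Put
$s_m=D_m(x)-m\alpha$ and $u_m=\sup_{n\ge m}s_n$. We have
$s_{m+n}-s_m\le C$, so $s_m\le u_m\le s_m+C$. The sequence $(u_m)$ is
non-increasing and $u_m/m\to0$. Hence for every $k$ there is $m_k$ with
$u_{m_k}-u_{m_k+k}\le1$. This gives
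\[
 |D_n(F^{m_k}(x))-n\alpha|=|s_{m_k+n}-s_{m_k}|\le C+1
 \qquad(0\le n\le k).
\]
Any lift $y$ of an accumulation point of $\pi(F^{m_k}(x))$ is suitable.

Finally, if $\alpha=p/q$, the orbit of $y$ under $H=F^q-p$ is bounded.
Proposition~\ref{prop:bounded} gives $z$ and $n$ with $F^{nq}(z)=z+np$.
\end{proof}

\subsection{The periods associated to a rotation number}

For $p/q$ in the interior of $\RotR(F)$, all large multiples of $q$ are
in $\Per(p/q,F)$ by \cite[Theorem~3.11]{AR}. For the whole rotation set
an extra factor is needed (see Example~\ref{ex:k}), and one factor is
enough.

\begin{theo}\label{theo:periods}
Let $T$ be a $\IZ$-graph and $F\in\Li$. There is $k\ge1$ such that, for
all but finitely many rationals $p/q\in\Rot(F)$ in lowest terms,
$\Per(p/q,F)$ contains all large enough multiples of $kq$.
\end{theo}

\begin{proof}
By Theorem~\ref{theo:closed}, up to a finite set $\Rot(F)$ is the union
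of the interiors of finitely many nondegenerate intervals $R(J)$. For
each of these $J$, the group $\Gamma$ generated by $\CS(J)$ has finite
index in $\IZ^2$. Let $k$ be a common multiple of these indices.

Let $\alpha=p/q\in\Int R(J)$, and choose
$v_\pm=(n_\pm,p_\pm)\in\CS(J)$ with $p_-/n_-<\alpha<p_+/n_+$. The image
of $\CS(J)$ in the finite group $\Gamma/(\IZ v_-+\IZ v_+)$ is a
generating subsemigroup, hence the whole group. So there is a finite set
of coset representatives in $\CS(J)$. Let $n$ be a multiple of $kq$.
Then $(n,n\alpha)\in k\IZ^2\subset\Gamma$, so
\[
 (n,n\alpha)=av_++bv_-+w
\]
with $a,b\in\IZ$ and $w$ one of the representatives. As $n\to\infty$,
the ratios $a/n$ and $b/n$ have positive limits. For large $n$, consider
the closed chain made of $a$ times $v_+$, then $b$ times $v_-$, then
$w$. It is followed by a point $z$ with $F^n(z)=z+n\alpha$.

Put $s_i=D_i(z)-i\alpha$, so that $s_0=s_n=0$. Up to an error bounded
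independently of $n$, $s_i$ equals $i(p_+/n_+-\alpha)$ for
$0\le i\le an_+$, and $(n-i)(\alpha-p_-/n_-)$ for $an_+\le i\le n$. So
for large $n$ we have $s_i>0$ whenever $n/3\le i\le 2n/3$. If the period
of $z$ were a proper divisor of $n$, it would have a multiple $i$ in
this range, and $s_i$ would vanish. Hence the period is $n$.
\end{proof}

\section{The possible rotation sets on a lifted graph}\label{sec:lifted}

The goal of this section is to list all rotation sets that occur on a
given lifted graph. A \emph{germ} at a point $v$ is a component of a
small punctured ball around $v$, and $\val(v)$ is the number of germs at
$v$. An \emph{endpoint} is a point of valence $1$. For a lifted graph
$\pi\colon T\to G$ we set $S=\pi(\IR)$ and
\[
 \kappa(T):=\sum_{v\in G,\ \val(v)\ge3}(\val(v)-2).
\]
In a finite graph with first Betti number $b$, Euler's formula reads
\begin{equation}\label{eq:euler}
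 \sum_v(\val(v)-2)=2(b-1).
\end{equation}
So if $G$ has $e$ endpoints and first Betti number $b$, then
$\kappa(T)=e+2(b-1)$.

\begin{theo}\label{theo:class}
Let $T$ be a lifted graph and $X\subset\IR$. The following statements
are equivalent.
\begin{enumerate}[(i)]
\item $X=\Rot(F)$ for some $F\in\Li$.
\item $X$ is a nonempty finite union of compact intervals (possibly
degenerate), and every component of $X$, with at most one exception,
contains a rational $p/q$ with $1\le q\le\kappa(T)$.
\end{enumerate}
For a given $F$, only the component containing $\RotR(F)$ can be
exceptional.
\end{theo}

For the circle $\kappa=0$, and we recover the rotation intervals. For
the graph $\sigma$ we have $\kappa=1$, and in this case
(i)$\Rightarrow$(ii) is contained in \cite{Rsigma}.

We need one lemma for each implication. Let $W\subset G$ be connected.
Each germ, if taken small enough, is contained in $W$ or disjoint from
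it. A germ at $z$ is an \emph{exit} of $W$ if either $z\in W$ and the
germ is disjoint from $W$, or $z\notin W$ and the germ is contained in
$W$. There is an exit at every point of $\partial W$.

\begin{lemm}\label{lem:exits}
A connected set $W$ with $S\subset W\subset G$ has at most $\kappa(T)$
exits, and hence at most $\kappa(T)$ boundary points.
\end{lemm}

\begin{proof}
Add to $W$ a short closed arc along each exit of the first kind, and
remove a short open arc along each exit of the second kind. We obtain a
finite graph $G'$ with $S\subset G'\subset G$, which has a different
endpoint for each exit. Since $G'$ contains a loop, \eqref{eq:euler}
bounds its number of endpoints by the sum of $\val_{G'}(v)-2$ over its
points of valence at least $3$. This sum is at most $\kappa(T)$.
\end{proof}

\begin{lemm}\label{lem:add}
Let $T$ be a lifted graph without loops, $F\in\Li$, $p\in\IZ$ and
$1\le q\le\kappa(T)$. Let $\Delta\subset\IR$ be a compact interval,
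possibly degenerate, with $p/q$ as an endpoint. Then $\Rot(F)\cup\Delta$
is the rotation set of a map in $\Li$.
\end{lemm}

\begin{proof}
Write the other endpoint as $(p+\eps\beta)/q$, with $\beta\ge0$ and
$\eps=\pm1$.

\emph{A model with speed $\beta$.} There exist a lifting $\Phi$ of a
circle homeomorphism with rotation number $\beta$, a nonempty closed
nowhere dense set $\widetilde K=\widetilde K+1=\Phi(\widetilde K)$, and
a non-decreasing map $u\colon\IR\to\IR$ with $u(t+1)=u(t)+1$ and
$u\circ\Phi=u+\beta$. For rational $\beta$ take a rotation and one of
its periodic orbits. For irrational $\beta$ take a Denjoy homeomorphism,
its minimal set and its semiconjugacy to the rotation. Moving the
origin, assume that $\widetilde K\cap\IZ=\emptyset$. On the compact set
$K=\widetilde K\cap(0,1)$ define
$c(z)=\lfloor\Phi(z)\rfloor\ge0$ and $g(z)=\Phi(z)-c(z)\in K$. Both maps
are continuous, and
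\begin{equation}\label{eq:model}
 c(z)+u(g(z))=u(z)+\beta .
\end{equation}
Let $z_1=\min K$, $z_2=\max K$, $z_0=z_1/2$ and $K'=K\cup\{z_0\}$, and
put $g(z_0)=z_1$, $c(z_0)=0$. The function
$v(t)=u(\min(K\cap[t,1]))$ is bounded and non-decreasing on $[0,z_2]$,
and $c(z)+v(g(z))\le v(z)+\beta$ for all $z\in K'$.

\emph{The map.} The only loop of $G$ is $S$, so $T$ has $\kappa(T)$
endpoints modulo $1$. Choose $q$ of them and attach to them new arcs
$A_i=\{A_i(t)\colon 0\le t\le z_2\}$, $1\le i\le q$, by the points
$A_i(0)$. Attach their translates likewise. The resulting tree $T'$ is
homeomorphic to $T$ by a map that commutes with the translations and
preserves $r$. So it is enough to construct a map $F'$ of degree one on
$T'$. Put $F'=F$ on $T$ and, for $z\in K'$,
\[
 F'(A_i(z))=A_{i+1}(z)\quad(i<q),\qquad
 F'(A_q(z))=A_1(g(z))+p+\eps c(z).
\]
On each component of $(0,z_2]\setminus K'$, let $F'(A_i(t))$ run at
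constant speed along the shortest path between the images of the two
ends. This defines a continuous map.

\emph{Upper bound.} We claim that if $F'(A_i(t))\notin T$, then
\begin{align*}
 F'(A_i(t))&=A_{i+1}(t')&&\text{with }v(t')\le v(t),&&\text{if }i<q,\\
 F'(A_i(t))&=A_1(t')+p+\eps j&&\text{with }j\ge0,\
   j+v(t')\le v(t)+\beta,&&\text{if }i=q.
\end{align*}
This is true for $t\in K'$. Otherwise $t$ lies in a component $(z,z')$
of $(0,z_2]\setminus K'$. A point outside $T$ on the shortest path
between two points lies in the same new arc as one of them, with a
parameter that is not larger. So there is $\zeta\in\{z,z'\}$ such that
$F'(A_i(\zeta))$ lies in the same new arc as $F'(A_i(t))$, and at least
as far from $T$. In particular $\zeta\ne0$, that is, $\zeta\in K'$.
Since $v(z)\le v(t)=v(z')$, the claim for $\zeta$ implies the claim
for~$t$.

By the claim, an orbit that starts in $A_1$ and never enters $T$ lies
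after $kq$ steps in $A_1+kp+\eps j_k$, where $0\le j_k\le k\beta+O(1)$.
Hence $\Rot(F')\subset\Rot(F)\cup\Delta$.

\emph{Lower bound.} Clearly $\Rot(F)\subset\Rot(F')$. Let
$J=A_1([0,z_1])$. All images of $A_1(0)$ lie in $T$. So
$(n,m)\in\CS(J)$ as soon as $(F')^n$ sends a point of $J$ to $A_1(t)+m$
with $t\ge z_1$. The point $A_1(z_0)$ gives $(q,p)\in\CS(J)$. The point
$A_1(z_1)$ gives $(kq,kp+\eps c_k)\in\CS(J)$ for all $k\ge1$, where
$c_k=\sum_{i<k}c(g^i(z_1))=k\beta+O(1)$ by \eqref{eq:model}. Thus $R(J)$
contains both endpoints of $\Delta$, and $\Delta\subset\Rot(F')$ by
Proposition~\ref{prop:RJ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:class}]
(i)$\Rightarrow$(ii). By Theorem~\ref{theo:closed}, $\Rot(F)$ is a
finite union of compact intervals. By \cite[Theorem~3.1]{AR}, $\RotR(F)$
is a nonempty interval, so it lies in one component. Let $\Delta$ be
another component and let $\alpha\in\Delta$. Take $y$ as in
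Theorem~\ref{theo:realisation} and put
\[
 M=\Clos\{F^n(y)+k\colon n\ge0,\ k\in\IZ\},\qquad
 M_N=F^{-N}(M),\qquad M_\infty=\bigcup_{N\ge0}M_N .
\]
The sets $M_N$ are closed, increasing, and invariant under $F$ and under
the translations. By \eqref{eq:cocycle} and continuity, $D_n-n\alpha$ is
uniformly bounded on $M$. So all points of $M_\infty$ have rotation
number $\alpha$, and $M_\infty\cap\IR=\emptyset$.

Let $B$ be the component of $T\setminus M_\infty$ containing $\IR$. Then
$B+1=B$, and Lemma~\ref{lem:exits} applies to $\pi(B)$. The set $F(B)$
is connected and misses $M_\infty$. It is unbounded, so it meets $\IR$.
Hence $F(B)\subset B$. Moreover $F(\partial B)\subset\partial B$.
Indeed, if $z\in\partial B$ and $F(z)\in\Int B$, a connected
neighbourhood of $z$ is mapped into $B$. This neighbourhood misses
$M_\infty$ and meets $B$, so it lies in $B$, which is absurd.

\smallskip\noindent
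\textbf{Case 1.} \emph{$\partial B$ meets $M_\infty$.}

A point of the intersection has rotation number $\alpha$, and its orbit
stays in $\partial B$, which has at most $\kappa(T)$ points modulo $1$.
So $\alpha$ is a rational with denominator at most $\kappa(T)$.

\smallskip\noindent
\textbf{Case 2.} \emph{$\partial B$ misses $M_\infty$.}

Then $B$ is closed, by maximality, and $B\ne T$. Take a short arc along
each exit of $\pi(B)$ and lift it to $T$. We get arcs $I_1,\dots,I_t$,
with $1\le t\le\kappa(T)$, where $I_i$ meets $B$ only at one of its ends
$z_i$ and contains no vertex other than possibly $z_i$. By the
maximality of $B$, each $I_i$ meets $M_\infty$. So all of them meet
$M_N$ for some $N$. Shorten $I_i$ so that its other end $z_i'$ is its
only point in $M_N$. We claim that for all $i$ and all $n\ge1$ there are
$j$ and $p$ such that
\begin{equation}\label{eq:exitcover}
 I_i\cov{n,p}I_j\qquad\text{and}\qquad r(F^n(z'_i))=r(z_j)+p .
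\end{equation}
Indeed, $F^n|_{I_i}$ is a path from $B$ to $M_N$. After its last passage
in $B$, it leaves through an exit, and so it enters some $I_j+p$ from
$z_j+p$. It does not return to $z_j+p$, and it ends in $M_N$. Hence it
reaches $z_j'+p$ without leaving $I_j+p$, which gives the covering.
After its last passage in $B$ the path avoids $\IR$, so $r$ is constant
along this part. This proves \eqref{eq:exitcover}.

Since $\rho_F(z_i')=\alpha$, the integers in \eqref{eq:exitcover}
satisfy $p/n\to\alpha$. By Lemma~\ref{lem:terminal}(b),
$\alpha\in R(I)$ for every terminal member $I$ of $\{I_1,\dots,I_t\}$.
Start at a terminal member and apply \eqref{eq:exitcover} repeatedly
with $n=1$. We only meet terminal members, and one of them, say $I$, is
met twice at times that differ by some $q\le t$. Then $R(I)$ contains
$\alpha$ and a rational $p/q$. By Proposition~\ref{prop:RJ},
$R(I)\subset\Delta$, so $p/q\in\Delta$. This proves (ii) and the last
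statement of the theorem.

\smallskip
(ii)$\Rightarrow$(i). Assume first that $T$ has no loops. Let $X_0$ be
the exceptional component of $X$, or any component if there is no
exception. Every nonempty compact interval is the rotation set of a
lifting of a degree one circle map (\cite{Mis}, see also
\cite[Chapter~3]{ALM}). If $\Psi$ is such a lifting for $X_0$, then
$\Rot(\Psi\circ r)=X_0$. Each other component has the form
$[a,p/q]\cup[p/q,b]$ with $q\le\kappa(T)$. We add these intervals one at
a time by Lemma~\ref{lem:add}.

In general, remove the open middle thirds of suitable edges of $G$
outside $S$, so as to leave a connected graph $G_0$ whose only loop is
$S$. Then $T_0=\pi^{-1}(G_0)$ is a lifted graph without loops, and
$\kappa(T_0)=\kappa(T)$. Take a map of degree one of $T_0$ with rotation
set $X$. Extend it to a map in $\Li$ by sending each removed segment to
a path in $T_0$. The extension maps $T$ into $T_0$, so its rotation set
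is still $X$.
\end{proof}

\section{Examples}\label{sec:ex}

We end with three examples, which show that the hypotheses and
conclusions above cannot be improved in the most obvious directions.

\begin{exem}\label{ex:dendrite}
\emph{A lifted space whose branches are dendrites, and a map of degree
one whose rotation set is not closed and has infinitely many
components.}

Let $\Sigma$ be the closure, in the space of one-sided sequences of $0$
and $1$, of the union of the shift orbits of $(0^n1^{n+1})^\infty$,
$n\ge1$. A point of $\Sigma$ outside these orbits changes symbol at most
once. Form the tree whose vertices are the finite prefixes of elements
of $\Sigma$, with an edge of length $2^{-|w|}$ from $w$ to each of its
one-letter extensions. Its completion $Y$ is a dendrite, obtained by
adding the points of $\Sigma$. Attach a copy $Y+k$ to each integer
$k\in\IR$ by the empty word. This gives a lifted space $T$ in the sense
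of \cite{AR}.

Let $F$ be the map of degree one which is the identity on $\IR$, is
affine on the edges, and sends each finite or infinite word $jw$, with
$j\in\{0,1\}$, to the point $w$ of $Y+j$. It is $2$-Lipschitz. Every
point outside $\Sigma+\IZ$ falls into $\IR$ and has rotation number $0$.
The rotation number of a point of $\Sigma$ is its frequency of the
symbol $1$. Therefore
\[
 \Rot(F)=\{0,1\}\cup\Bigl\{\frac{n+1}{2n+1}\colon n\ge1\Bigr\},
\]
which does not contain its accumulation point $1/2$.
\end{exem}

\begin{exem}\label{ex:k}
\emph{The factor $k$ in Theorem~\ref{theo:periods} cannot be bounded in
terms of the graph.}

Let $T$ be the line with an arc $A+n$ attached at each integer $n$, and
let $m\ge2$. Let $F$ be the identity on $\IR$, and let $F|_A$ be a path
in $\IR\cup(A+m)\cup(A+2m)$ which starts at $0$ and visits the free ends
of both arcs. Then $[m,2m]\subset R(A)$. If $F^n(x)=x+np/q$ with
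$p\ne0$, the orbit of $x$ avoids $\IR$, so $m$ divides $np/q$. Hence
$\Per(p/q,F)\subset mq\IN$ for the infinitely many $p/q\in[m,2m]$ with
$p$ coprime to $mq$.
\end{exem}

\begin{exem}
\emph{For $d=2$, a rational vector of $\Rot(F)$ need not come from a
periodic \modi\ point.}

Let $T$ be the square grid with two arcs $A+p$ and $B+p$ attached at
each $p\in\IZ^2$. Let $F$ be the identity on the grid. Let $F|_A$ be a
path from the origin which visits the free ends of $A+(1,1)$ and $B$,
and which enters no other attached arc. Define $F|_B$ in the same way
with $B+(-1,1)$ and $A$. Then $\CS(A)$ contains $(1,(1,1))$ and
$(n+2,(-n,n))$ for all $n\ge0$, so $(0,1)\in R(A)\subset\Rot(F)$. A
periodic \modi\ orbit whose rotation vector has second coordinate $1$
stays in $A+\IZ^2$ or in $B+\IZ^2$. Its rotation vector is then $(1,1)$
or $(-1,1)$, and never $(0,1)$.
\end{exem}

\end{document}
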